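# Exact Number of Hysteresis Windows in Spin-S Magnetic Binary Alloys on the Bethe Lattice

Claude

*Autonomous unpublished manuscript*

## 1 Abstract

Multiple hysteresis loops of the random alloy $A_cB_{1-c}$, with arbitrary spins $S_A<S_B$, are analysed on the Bethe lattice without any decoupling approximation. For coordination number three, low temperatures and negative crystal fields beyond an explicit bound, we prove how the number of windows changes as $c$ grows. If $S_B-S_A$ is an integer, the sequence is $2S_B\to2S_A+2\to2S_A$, with thresholds $c=1-1/\sqrt2$ and $c=1/2$. Otherwise it is $2S_B\to2S_A+3\to2S_A+1\to0\to2S_A$, where the second stage requires $S_B-S_A\ge3/2$. One pair of windows remains undecided for $c$ between about $0.32$ and $4/9$. These laws replace the rules inferred from effective field theory. For strong anisotropy we also find the critical temperature of the inner windows at every coordination number, and show that an alloy can have $2S_A+2S_B$ windows, more than either constituent.

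**Keywords:** Multiple hysteresis, binary alloy, Bethe lattice, exact results

## 2 Introduction

A large negative crystal field turns the magnetization curve of a spin-$S$ Ising ferromagnet into a staircase, and each stair may carry a hysteresis window. Within effective field theory (EFT), Akıncı found $2S$ windows for the pure model [1] and followed them under dilution of the crystal field [2]. The spin-1/2, spin-1 alloy was treated by the same method [3].

Karakoyun and Akıncı [4] extended this to general $S_A<S_B$ at coordination number $z=3$. From numerical EFT solutions for selected spins and concentrations they inferred two rules for low temperatures and large negative crystal fields:

- If both spins are integer, or both half-integer, $2(S_B-S_A)$ outer windows are lost as $c$ grows.
- If $S_A$ is integer and $S_B$ is half-integer, the number of windows runs through $2S_B-2S_A-\mathrm{PH}-2S_A$, where PH (paramagnetic hysteresis) means no window.

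Later work includes dynamic mean field loops of ternary alloys [5] and numerical Bethe lattice loops of nonrandom mixed-spin systems [6]. Zero-temperature single-spin-flip hysteresis has been solved on the Bethe lattice for the random field Ising [7] and spin-1 Blume–Capel [8] models. We know of no proved window count for the random spin-$S$ alloy.

Rigorous results on trees are available for two-state spins. Lyons found the zero-field critical temperature [9]. Coexistence in a nonzero field was studied in [10] and, with dilution, in [11]. Uniqueness in random fields was obtained by averaging the influence of the boundary [12, 13], an idea we also use. The two-state model that governs our outer windows is the lattice gas in a porous matrix, solved numerically on the Bethe lattice in [14].

The aim of this work is to determine the number of windows exactly, for all spin values. The EFT equations depend on the lattice only through $z$, so their predictions apply equally to the Bethe lattice and can be tested there. Sec. 3 reduces each stair to a two-state problem with controlled errors. Sec. 4 states and proves the counts, and Sec. 5 concludes.

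## 3 Model and Formulation

Each site of a Bethe lattice with $z=b+1\ge3$ is independently of type A, with probability $c\in(0,1)$, or of type B, with probability $p=1-c$. Its spin takes the values $-S,\dots,S$, where $S=S_A$ or $S_B$ and $1/2\le S_A<S_B$. With $d=D/J$, $h=H/J$ and $t=k_BT/J=1/\beta$, the Hamiltonian of [4] is

$$\mathcal H/J=-\sum_{\langle i,j\rangle}s_is_j-d\sum_is_i^2-h\sum_is_i.\tag1$$

The configurational average is $\langle\cdot\rangle_r$. We call the alloy *matched* if $S_B-S_A$ is an integer and *mixed* otherwise. We write $x_+=\max(x,0)$, and $[x]_a^{a'}$ for $x$ truncated to $[a,a']$.

**Recursion.** A *step* of an atom is a number $k\in\{-S+\frac12,\dots,S-\frac12\}$. It labels the transition $k-\frac12\to k+\frac12$.

Consider the branch rooted at a site $j$, with $b$ children $l$, and replace the spin of the parent of $j$ by a real number $y$. Let $P_j^y$ be the distribution of $s_j$, $M_j(y)$ its mean, and $e^{\beta\Phi_j(y)}$ the partition function. Then $\Phi_j'=M_j$ and

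$$P_j^y(s)\propto\exp\beta\Big[ds^2+(h+y)s+\sum_l\Phi_l(s)\Big].$$

For every step $k$ of either species, put

$$u_j(k)=\Phi_j(k+\tfrac12)-\Phi_j(k-\tfrac12)-k=\int_{-1/2}^{1/2}[M_j(k+x)-k]\,dx.\tag2$$

With $\mu=-2d-z$, each step $k$ of the atom $j$ satisfies

$$\frac{P_j^y(k+\frac12)}{P_j^y(k-\frac12)}=e^{\beta[f_j(k)+y-k]},\qquad f_j(k)=h-\mu k+\sum_lu_l(k).\tag3$$

Eqs. (2) and (3) form a closed recursion. It is monotone, because

$$K_j(k',k):=\frac{\partial u_j(k')}{\partial f_j(k)}=P_j^{k'+1/2}(s>k)-P_j^{k'-1/2}(s>k)\in[0,1].\tag4$$

Freezing generation $n$ at $\pm S_B$ and letting $n\to\infty$ therefore gives the largest and smallest solutions $u^\pm$, $f^\pm$. These are the solutions reached by iterating the recursion while the field is swept from saturation, as is done with the EFT equations. The corresponding averaged magnetizations $m_\pm(h)$ of the central site are the two branches of the loop.

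Put $G(k)=\langle u_j^+(k)-u_j^-(k)\rangle_r$. The mean spin of the central site is strictly increasing in $u_l(k)$ for each of its steps $k$. Hence $m_+>m_-$ if and only if some $G(k)>0$.

**Windows.** Assign to step $k$ the field range

$$I_k=\Big[\mu k-\tfrac{b-1}2-b(-k-S_A)_+,\ \ \mu k+\tfrac{b-1}2+b(k-S_A)_+\Big].$$

Let $\nu=1$ for matched and $\nu=2$ for mixed alloys. We assume throughout that

$$\mu>\mu_0:=\max\{\nu(b-1),\ b-1+b(S_B-S_A-\tfrac32)\}.\tag5$$

Consecutive steps are $1/\nu$ apart inside $[-S_A,S_A]$ and $1$ apart elsewhere. So consecutive ranges are separated by gaps of length at least $2\Gamma$, where $\Gamma=(\mu-\mu_0)/4$.

The *cell* of a step is the set of fields to which its range is nearest. A step is *hysteretic* if $m_+>m_-$ somewhere in its cell. The number of windows $N$ is the number of hysteretic steps. We show below that $m_+=m_-$ at the borders between cells, and Proposition 3 describes the shape inside a cell.

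We consider two limits:

- **(I)** $d$ is fixed and $t\to0$.
- **(II)** $t$ is fixed and $d\to-\infty$.

A statement holds "in" a limit if it holds for all small enough $t$, or all large enough $-d$, respectively. Put $\epsilon=e^{-\beta(1+\Gamma)/2}$. In both limits $\epsilon$, $\beta\epsilon$, $\epsilon/\Gamma$ and $e^{-\beta\Gamma/2}$ tend to zero. Constants in $O(\cdot)$ depend only on $z$, $S_A$ and $S_B$.

Let $\sigma(x)=1/(1+e^{-\beta x})$ and

$$\phi(x)=\int_{-1/2}^{1/2}\sigma(x+y)\,dy-\frac12=t\ln\frac{1+e^{\beta(x+1/2)}}{1+e^{\beta(x-1/2)}}-\frac12 .$$

The function $\phi$ is odd, $|\phi|<1/2$, and $\phi$ differs from $[x]_{-1/2}^{1/2}$ by at most $t\ln2$. Its derivative satisfies

$$0<\phi'(x)=\sigma(x+\tfrac12)-\sigma(x-\tfrac12)\le\theta:=\tanh(\beta/4).$$

**Reduction to one step.** Let $h$ lie in the cell of a step $\kappa$. Call a site *active* if $\kappa$ is one of its steps, and *passive* otherwise. The boundary of a finite branch is *adapted* if its active sites are frozen at $\kappa\pm\frac12$ and its passive sites at the allowed value closest to $\kappa$.

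**Lemma 1.** *In both limits, every solution on the infinite lattice, and on a finite branch with adapted boundary, satisfies*

$$f_j(k)\ge\tfrac{1+\Gamma}2\quad(k<\kappa),\qquad f_j(k)\le-\tfrac{1+\Gamma}2\quad(k>\kappa).\tag6$$

*Proof.* We use an elementary bound. If the ratios (3) are at least $R$ for all steps of a site up to its step $k_1$, then summing over those steps gives $P(s<k_1)\le1/R$.

By spin reversal it suffices to treat $k<\kappa$. We use induction upward in $k$, and put $\delta=(k-S_A)_+$. For $y\ge k-\frac12$, the induction hypothesis makes the ratios of all lower steps at least $1/\epsilon$. There are two kinds of children $l$.

- If $l$ lacks the step $k$, then $s_l\ge\min(k,S_A)$ except with probability $\epsilon$. Hence $u_l(k)\ge-\delta-O(\epsilon)$. Adapted boundary sites obey the same bound.
- If $l$ has the step $k$, then $s_l\ge k-\frac12$ except with probability $\epsilon$. Given this, $s_l>k$ has probability at least $\sigma(f_l(k)+y-k)$. Hence $u_l(k)\ge\phi(f_l(k))-O(\epsilon)$.

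Let $F=\inf_jf_j(k)$, which is finite because the spins are bounded. Since $h\ge\max I_k+\Gamma$ and $O(\epsilon)\le\Gamma/2$,

$$F\ge\tfrac{b-1}2+b\delta+\tfrac\Gamma2+b\min\{\phi(F),-\delta\}.$$

If $\phi(F)<-\delta$, then $F<0$ and $b\phi(F)\ge F-\frac{b-1}2$. This gives $F\ge F+\Gamma/2$, which is impossible. So the minimum is $-\delta$, and $F\ge(b-1+\Gamma)/2\ge(1+\Gamma)/2$. ∎

By symmetry we now take $\kappa\ge0$, and write

$$g=h-\mu\kappa,\quad\delta=(\kappa-S_A)_+,\quad u_j=u_j(\kappa),\quad f_j=f_j(\kappa),\quad G=G(\kappa).$$

Let $\rho$ be the probability that a site is active. The step is *inner* if $\delta=0$ and *outer* if $\delta>0$.

Suppose (6) holds and $|y-\kappa|\le\frac12$. Except with probability $2\epsilon$, an active spin equals $\kappa\pm\frac12$ and a passive spin equals $\kappa-\delta$. Therefore

$$u_j=\begin{cases}\phi(f_j)+O(\epsilon)&j\text{ active},\\-\delta+O(\epsilon)&j\text{ passive},\end{cases}\qquad K_j(\kappa,k)=\begin{cases}\phi'(f_j)+O(\epsilon)&k=\kappa,\\O(\epsilon)&k\ne\kappa.\end{cases}\tag7$$

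**Lemma 2.** *In both limits $\sum_kG(k)=O(G)$, so $m_+>m_-$ if and only if $G>0$. Moreover, with $u_l^\lambda=\lambda u_l^++(1-\lambda)u_l^-$,*

$$G\le b\rho\int_0^1\big\langle\phi'(g+u_1^\lambda+\dots+u_b^\lambda)\,(u_1^+-u_1^-)\big\rangle_r\,d\lambda+O(\epsilon)G.\tag8$$

*Proof.* Interpolate linearly between the two solutions at the children of $j$. This preserves (6).

For $k<\kappa$ and $k'\ge k$, the elementary bound gives $K_j(k',k)\le P_j^{k'-1/2}(s<k)\le e^{-\beta\Gamma/2}$. The same estimate holds for $k>\kappa$ and $k'\le k$. Thus, for $k'\ne\kappa$,

$$G(k')\le b\sum\nolimits'G(k)+be^{-\beta\Gamma/2}\sum_kG(k),$$

where the primed sum runs over $\kappa$ and the steps strictly between $\kappa$ and $k'$. Induction on $|k'-\kappa|$ gives

$$\sum_kG(k)=O\Big(G+e^{-\beta\Gamma/2}\sum_kG(k)\Big),$$

and the last term can be absorbed on the left. For $k'=\kappa$, the same interpolation and (7) give (8). ∎

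A border between cells belongs to two cells, so there (6) also applies to $k=\kappa$. Then $\phi'\le e^{-\beta\Gamma/2}$ in (8), and $G=0$. Windows of different steps are therefore separated.

Finally, introduce the two-state recursion

$$\hat u_j=\psi\Big(g+\sum_l\hat u_l\Big)\quad(j\text{ active}),\qquad\hat u_j=-\delta\quad(j\text{ passive}),\tag9$$

with $\psi(x)=[x]_{-1/2}^{1/2}$ in (I) and $\psi=\phi$ in (II). Iteration from the values $\pm\frac12$ at active sites gives its extreme solutions $\hat u^\pm(g)$.

**Lemma 3.** *In both limits there is $\eta\to0$ such that*

$$\hat u_j^\pm(g-\eta)-\eta\le u_j^\pm\le\hat u_j^\pm(g+\eta)+\eta.\tag{10}$$

*In particular, $G$ stays bounded away from zero at any $g\in(g_1,g_2)$ in the cell if*

$$\hat u_j^+(g_1)>\hat u_j^-(g_2)\quad\text{with positive probability}.\tag{11}$$

*Proof.* By (7), the true recursion differs from (9) by at most $\eta/b$ at each site, for some $\eta\to0$. Induction over the generations places every solution between $\hat u^-(g-\eta)-\eta$ and $\hat u^+(g+\eta)+\eta$.

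On a finite branch with adapted boundary $\kappa+\frac12$, the same induction gives the lower bound $\hat u^+(g-\eta)-\eta$. Raising that boundary to $S_B$ and letting the depth grow transfers the bound to $u^+$. The upper bound on $u^-$ follows in the same way. The last claim follows from (10) and $u^+\ge u^-$. ∎

## 4 Results and Discussion

Let $c_0=1-1/\sqrt2\approx0.293$. Let $c_1\approx0.320$ be the root in $(0,\frac12)$ of

$$2c(1-c)=(3+2\sqrt2)\,[1-2(1-c)^2].$$

**Theorem.** *Let $z=3$ and $c\ne c_0$. Assume that*

$$-d>\max\{2,\ S_B-S_A+\tfrac12\}\ \ (\text{matched}),\qquad-d>\max\{\tfrac52,\ S_B-S_A+\tfrac12\}\ \ (\text{mixed}).$$

*Then there is $t_0=t_0(S_A,S_B,c,d)>0$ such that, for all $0<t<t_0$, the number of windows is as follows.*

| Concentration | Matched | Mixed, $S_B-S_A=\frac12$ | Mixed, $S_B-S_A\ge\frac32$ |
|---|---|---|---|
| $c<c_0$ | $2S_B$ | $2S_B$ | $2S_B$ |
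| $c_0<c\le c_1$ | $2S_A+2$ | $2S_B$ | $2S_A+3$ |
| $c_1<c<4/9$ | $2S_A+2$ | $2S_B$ | $2S_A+1$ or $2S_A+3$ |
| $4/9\le c<1/2$ | $2S_A+2$ | $2S_B$ | $2S_A+1$ |
| $c=1/2$ | $2S_A$ | $0$ | $0$ |
| $c>1/2$ | $2S_A$ | $2S_A$ | $2S_A$ |

The hypothesis on $d$ is (5) for $z=3$. We first treat the inner and outer steps at general $z$, and then count them for each type of alloy.

**Proposition 1 (inner steps).** *In (I), an inner step is hysteretic if and only if $b\rho>1$. In (II), it is hysteretic if $b\rho\theta>1$ and is not if $b\rho\theta<1$. The negative statements also hold for outer steps.*

*Proof.* Eq. (8) gives $G\le[b\rho\theta+O(\epsilon)]G$, uniformly over the cell. This forces $G=0$ in (II) when $b\rho\theta<1$. It also does so in (I) when $b\rho\le1$, because $1-\theta\ge e^{-\beta/2}$ while $\epsilon=o(e^{-\beta/2})$.

For existence, let $\delta=0$ and $\vartheta=\psi'(0)\le1$, and assume $b\rho\vartheta>1$. We have

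$$e^{-\alpha\psi(x)}\le e^{-\alpha\vartheta x}+r_\alpha\quad\text{for all }x,\qquad r_\alpha\to0\ \text{ as }\alpha\to\infty.$$

Indeed, for $x\le0$ we have $\psi(x)\ge\vartheta x$. For $0<x\le x_0$, the ratio $\psi(x)/x$ is arbitrarily close to $\vartheta$ when $x_0$ is small, so the two exponentials are close uniformly in $\alpha$. For $x>x_0$ the left side is at most $e^{-\alpha\psi(x_0)}$.

Iterate (9) from $+\frac12$ at $g=-\eta<0$. Let $q_n$ be the mean of $e^{-\alpha\hat u}$ at an active site after $n$ iterations. Independence of the branches and Jensen's inequality give

$$q_0=e^{-\alpha/2},\qquad q_{n+1}\le e^{\alpha\vartheta\eta}(1-\rho+\rho q_n)^{b\vartheta}+r_\alpha .$$

Since $b\rho\vartheta>1$, some $q\in(0,1)$ satisfies $(1-\rho+\rho q)^{b\vartheta}<q$. Choosing $\alpha$ large and then $\eta$ small keeps $q_n\le q$ for all $n$.

Hence $\hat u^+(-\eta)$ has positive mean. By symmetry $\hat u^-(\eta)$ has negative mean, so (11) holds. ∎

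At an outer step only B atoms are active, and the saturated A atoms hold their neighbours back.

**Proposition 2 (outer steps).** *In (I):*

*(a) A step with $\delta=\frac12$ is hysteretic if and only if $bp>1$.*

*(b) Every outer step is hysteretic if $bp^b>1$. A step with $\delta\ge\frac32$ is not hysteretic if*

$$bp\max_{0\le n\le b-1}\binom{b-1}nc^np^{b-1-n}<1.\tag{12}$$

*(c) For $z=3$, a step with $\delta=1$ is hysteretic if $c_0<c\le c_1$ and is not if $c\ge4/9$.*

*Proof.* With $v=\hat u+\frac12$ and $\xi=g-\frac{b-1}2$, Eq. (9) becomes

$$v_j=\Big[\xi+\sum_lv_l\Big]_0^1\quad(\text{B site}),\qquad v_j=\tfrac12-\delta\le0\quad(\text{A site}).\tag{13}$$

For $\xi\le0$ the smallest solution vanishes on all B sites.

*Existence in (a) and (b).* Take $\xi<0$. Let $q_n$ be the mean of $e^{-\alpha v}$ at a B site after $n$ iterations from $v=1$. We use $e^{-\alpha[x]_0^1}\le e^{-\alpha x}+e^{-\alpha}$. For $\delta=\frac12$ this gives

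$$q_{n+1}\le e^{-\alpha\xi}(c+pq_n)^b+e^{-\alpha}.$$

For any $\delta$, using only $v_j\ge0$ when some child is of type A, it gives

$$q_{n+1}\le1-p^b+p^be^{-\alpha\xi}q_n^b+e^{-\alpha}.$$

At $\xi=0$ and $q_n=1$ the slopes of these maps are $bp$ and $bp^b$. If the slope exceeds one, then large $\alpha$ and small $|\xi|$ keep $q_n\le q<1$, as before. So $v^+(\xi)$ is positive with positive probability while $v^-(0)=0$, which is (11).

*Absence in (a).* This is contained in Proposition 1.

*Absence in (b).* We use the chain argument for the Littlewood–Offord problem [15, 16]. In (8), fix the branch of child 1. For each of the other $b-1$ children, draw one branch with an A root and one with a B root. Let $x_n$ be the argument of $\phi'$ when the first $n$ of these children are of type A and the rest of type B. By (7),

$$x_n-x_{n+1}\ge\delta-\tfrac12-O(\epsilon)\ge1-O(\epsilon).$$

Now $\phi'(x)$ is the mass of $[x-\frac12,x+\frac12]$ under the probability density $\sigma'\le\beta/4$. These intervals overlap by $O(\epsilon)$, so $\sum_n\phi'(x_n)\le1+O(\beta\epsilon)$.

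The children are exchangeable. The conditional mean of $\phi'$ is therefore at most the largest binomial weight in (12), plus $O(\beta\epsilon)$. Eqs. (8) and (12) give $G=0$.

*Existence in (c).* At $\xi=0$, let $v$ take values in $\{0,\frac12,1\}$ on B sites, with $x=\Pr(v\ge\frac12)$ and $y=\Pr(v=1)$. This law is invariant under (13) if

$$x=p^2(2x-x^2)+2pc\,y,\qquad y=p^2(2y+x^2-2xy).$$

Put $\omega=1-2p^2>0$ and $\zeta=p^2x$. For $x\neq0$ the equations reduce to

$$y=\frac{\zeta x}{\omega+2\zeta},\qquad(\omega+\zeta)(\omega+2\zeta)=2pc\,\zeta .$$

A positive root exists when $2pc\ge(3+2\sqrt2)\omega$, that is, for $c\le c_1$. It satisfies $\zeta\le pc$, so $0<y<x\le c/p<1$. The largest solution dominates this law, so $v^+(0)$ has positive mean on B sites.

Next take $0<\xi<\frac12$, and let $q_n$ be the mean of $e^{\alpha v}$ at a B site after $n$ iterations from $v=0$. Separating the cases of zero, one and two A children gives

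$$q_{n+1}\le1-p^2+p^2e^{\alpha\xi}q_n^2+e^{\alpha(\xi-1/2)}q_n .$$

Since $2p^2<1$, some $q\in(1,2)$ satisfies $1-p^2+p^2q^2<q$. For any large $\alpha$, a small enough $\xi$ keeps $q_n\le q$. The mean of $v^-(\xi)$ on B sites is then at most $(\ln2)/\alpha$. For large $\alpha$ this is below the mean of $v^+(0)$, which proves (11).

*Absence in (c).* By Proposition 1 we may assume $4/9\le c<1/2$. Interpolate between the two solutions at the four grandchildren of $j$. By monotonicity, (6) and (7) hold at the intermediate sites. The chain rule and Lemma 2 give

$$G\le4p^2\int_0^1\big\langle\phi'(f_l)\phi'(f_j)\,(u_m^+-u_m^-)\big\rangle_r\,d\lambda+O(\epsilon)G,\tag{14}$$

where $j,l,m$ is a fixed descending path and $j,l$ are conditioned to be of type B.

Fix the branch of $m$. Put $X=\phi'(f_l)$ and $Y=\phi'(f_j)$ when the siblings of $l$ and $m$ are both of type A. Use tildes when both are of type B. Each such replacement raises the sibling's $u$ by at least $\frac12-O(\epsilon)$.

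The explicit form of $\phi$ and the bound $\phi'(x)\le\sigma(\frac12\pm x)$ give

$$|\phi(x)-x|\le-t\ln\phi'(x),\qquad\frac{\phi'(x)}{1-\phi'(x)}\le e^{\beta(1/2\pm x)}.$$

By the first inequality,

$$\tilde f_j-f_j\ge\tfrac12+\phi(\tilde f_l)-\phi(f_l)-O(\epsilon)\ge1+t\ln(X\tilde X)-O(\epsilon).$$

By the second,

$$\frac{Y\tilde Y}{(1-Y)(1-\tilde Y)}\le e^{\beta(1+f_j-\tilde f_j)}\le\frac{e^{O(\beta\epsilon)}}{X\tilde X}.$$

With $Q=XY\le Y$ and $\tilde Q=\tilde X\tilde Y\le\tilde Y$, this implies $Q\tilde Q\le e^{O(\beta\epsilon)}(1-Q)(1-\tilde Q)$. Hence $Q+\tilde Q\le1+O(\beta\epsilon)$.

The conditional mean of $\phi'(f_l)\phi'(f_j)$ is thus at most $2pc+p^2+O(\beta\epsilon)=1-c^2+O(\beta\epsilon)$. Finally, $4p^2(1-c^2)\le6500/6561<1$ for $c\ge4/9$, so (14) gives $G=0$. ∎

*Proof of the Theorem.* For $b=2$, condition (12) reads $\max(2p^2,2pc)<1$, which is $c>c_0$. The condition $bp^b>1$ is $c<c_0$.

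A matched alloy has $2S_A$ inner steps, all with $\rho=1$, and these are always hysteretic. Its outer steps come in symmetric pairs with $\delta=\frac12,\frac32,\dots,S_B-S_A-\frac12$. The first pair is hysteretic exactly for $c<1/2$. The others are hysteretic for $c<c_0$ and are not for $c>c_0$.

A mixed alloy has $2S_A$ inner steps of A atoms, with $\rho=c$, and $2S_A+1$ inner steps of B atoms, with $\rho=p$. These are hysteretic exactly for $c>1/2$ and $c<1/2$, respectively. Its outer pairs have $\delta=1,2,\dots,S_B-S_A-\frac12$ and are covered by Proposition 2(b) and (c). Adding up gives the table. ∎

The next statement shows that a hysteretic step opens a single window as $t\to0$.

**Proposition 3 (shape).** *In (I), let $z=3$ and consider a hysteretic step with $\delta\ne1$. There is an interval $W$ such that, for $g$ in the cell, $\liminf G>0$ in the interior of $W$ and $G\to0$ outside $W$.*

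*Proof.* Let $W$ be the set of $g$ for which $\hat u^+(g)\ne\hat u^-(g)$ with positive probability. As monotone limits of continuous nondecreasing functions, $\hat u^+$ is right-continuous and $\hat u^-$ is left-continuous in $g$. So (10) gives $G\to0$ outside $W$.

*Case $\delta=0$.* For $g>0$ the only nonnegative solution is $\min(\frac12,gn_j)$, where $n_j\le\infty$ is the size of the active cluster of $j$ in its branch. Also $\hat u^+(g)\ge0$ for $g\ge0$. Thus a positive $g$ lies in $W$ exactly when $\hat u^-(g)$ can be negative. By monotonicity, $W$ is a symmetric interval.

At a positive interior point, (11) holds with $g_1=0$. At $g=0$ it was proved in Proposition 1. Negative points follow by symmetry.

*Case $\delta>0$.* For $\xi\le0$ we have $v^-=0$ on B sites, and $v^+$ is nondecreasing in $\xi$. This part of $W$ is therefore an interval ending at $\xi=0$, and (11) holds in its interior. It remains to prove uniqueness for $\xi>0$. For $\delta=\frac12$ the only solution is $\min(1,\xi n_j)$.

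For $\delta\ge\frac32$, put $a=\delta-\frac12\ge1$. Call a B site *free* if both its children are B, and *blocked* otherwise. Starting at a B site, descend through free sites and stop at blocked ones. If the resulting cluster is infinite, $v=1$. If it has $n$ free sites, and its $n+1$ blocked sites have values $w_0,\dots,w_n$, then

$$v=\min(1,T_n),\qquad T_n=n\xi+w_0+\dots+w_n .$$

There are $\binom{2n}n/(n+1)$ such shapes, each of probability $p^{2n}(1-p^2)^{n+1}$. Given the shape, the $w_i$ are independent and identically distributed.

A blocked site has a B child with probability $2pc/(1-p^2)$. Its value is then $[v-a+\xi]_0^1$, which varies with $T_n$ only for $a-\xi<T_n<1$. Interpolating the $w_i$ between the two solutions gives

$$\langle w^+-w^-\rangle_r\le2pc\sum_{n\ge0}\binom{2n}n[p^2(1-p^2)]^n\int_0^1\big\langle(w_0^+-w_0^-)\,\mathbf 1\{a-\xi<T_n^\lambda<1\}\big\rangle_r\,d\lambda .$$

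Each coefficient in the sum is at most one. Using one sequence $w_0,w_1,\dots$ for all $n$, we have $T^\lambda_{n+1}-T^\lambda_n\ge\xi$, so at most one indicator is nonzero. Since $2pc\le\frac12$, we get $w^+=w^-$, and hence $v^+=v^-$. ∎

**Half-integer–half-integer and integer–integer alloys.** The loss of $2(S_B-S_A)$ outer windows reported in [4] is confirmed, and it is complete exactly at $c=1/2$. The first outer pair outlives all the others, which close together at $c_0$. For $(S_A,S_B)=(1,3)$ the sequence is $6\to4\to2$, whereas [4] reports $6\to2$. The same laws hold for $z=4$ under (5), with thresholds $1-3^{-1/3}$ and $2/3$. There the other two terms in (12), $6p^2c$ and $3pc^2$, never exceed $8/9$.

**Integer–half-integer alloys.** For $c<1/2$ the count is odd, so the second stage of the rule $2S_B-2S_A-\mathrm{PH}-2S_A$ does not occur. The central window lasts as long as the other inner B windows. For $(1,\frac32)$ the exact sequence is $3\to0\to2$, in place of $3\to2\to0\to2$.

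**Half-integer–integer alloys.** The inner B windows again close together. For $(\frac32,2)$ the exact sequence is $4\to0\to3$, in place of $4\to2\to0\to3$. The curves of [4] were computed near $t=0.5$ and $d=-2$, outside our hypotheses. These comparisons concern the general rules drawn from those curves.

**Effect of the crystal field.** For a matched alloy with $z=3$, Eq. (9) with $\rho=1$ gives $W=[-\frac12,\frac12]$. Neighbouring inner windows are thus separated by a gap $\mu-1$, which closes at $d=-2$. The constant $2$ in the Theorem therefore cannot be lowered if these windows are to remain separated.

**Effect of the temperature.** By Proposition 1, as $d\to-\infty$ an inner window with $b\rho>1$ closes at

$$t_c=\frac1{4\,\mathrm{artanh}(1/b\rho)}.$$

This agrees with Lyons' critical temperature [9] for spins $\pm\frac12$ on the diluted tree. For $S_B=S_A+\frac12$ all steps are inner. In (II) we then obtain, at every $z$, $t$ and $c$ off the critical lines,

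$$N=2S_B\,\mathbf 1\{bp\theta>1\}+2S_A\,\mathbf 1\{bc\theta>1\}.$$

For $z\ge4$, $c=1/2$ and low temperature, this gives $N=2S_A+2S_B$, more than either pure material has. For $z=3$ the two families never coexist. Every mixed alloy then shows PH behaviour in (II) throughout the band $|c-\frac12|<1/(e^{1/(2t)}-1)$.

## 5 Conclusion

The number of hysteresis windows of the spin-$S$ binary alloy has been derived on the Bethe lattice for arbitrary spins, at low positive temperature and finite crystal field. Inner windows require percolation of the atoms that change state, and so does the first outer pair of a matched alloy. For $z=3$, windows with $\delta\ge3/2$ require percolation of B atoms that have no A neighbour, which gives the threshold $1-1/\sqrt2$. The resulting laws add stages that the EFT rules miss and remove one that they predict.

The count is not determined at the single point $c=c_0$, or for the pair $\delta=1$ when $c_1<c<4/9$. The shape of that pair is also open, and we have not estimated $t_0$. The results concern the Bethe lattice. On the honeycomb lattice, convexity of the free energy excludes static windows of positive width, so a count there requires a choice of dynamics.

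## References

[1] Ü. Akıncı, arXiv:1612.01298 (2016).

[2] Ü. Akıncı, arXiv:1703.04936 (2017).

[3] Ü. Akıncı, G. Karakoyun, arXiv:1704.02140 (2017).

[4] G. Karakoyun, Ü. Akıncı, *Hysteresis Characteristics of Generalized Spin-S Magnetic Binary Alloys*, arXiv:2011.12337 (2020).

[5] M. Ertaş, M. Batı, Phys. Scr. 98 (2023) 095944.

[6] M. Kake et al., Condens. Matter Phys. 27 (2024) 43601.

[7] D. Dhar, P. Shukla, J. P. Sethna, J. Phys. A 30 (1997) 5259.

[8] B. E. Aldrin, A. Khaleque, Sumedha, arXiv:2111.12302 (2021).

[9] R. Lyons, Commun. Math. Phys. 125 (1989) 337.

[10] J. Jonasson, J. E. Steif, J. Theor. Probab. 12 (1999) 549.

[11] O. Häggström, R. H. Schonmann, J. E. Steif, Ann. Probab. 28 (2000) 1111.

[12] P. M. Bleher, J. Ruiz, V. A. Zagrebnov, J. Stat. Phys. 93 (1998) 33.

[13] T. Nowotny, H. Patzlaff, U. Behn, arXiv:cond-mat/0106074 (2001).

[14] R. O. Sokolovskii, M. E. Cates, T. G. Sokolovska, arXiv:cond-mat/0305122 (2003).

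[15] P. Erdős, Bull. Amer. Math. Soc. 51 (1945) 898.

[16] D. Lubell, J. Combin. Theory 1 (1966) 299.
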